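\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rf}{\mathrm{ref}}
\newcommand{\Lt}{\mathrm{L}}
\newcommand{\eq}[1]{eq.~(\ref{eq:#1})}
\newcommand{\sn}[1]{\S~\ref{sec:#1}}

\title{Unitary Conformal Defects in Neural Network Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct unitary conformal defects in scalar Neural Network Field Theories (NN-FTs), and show that at infinite width the construction gives all causal ones. The ambient theory is the generalized free field of dimension $\Delta>\frac{d-2}{2}$. We determine every two-point function compatible with causality and with a positive defect OPE. In codimension $q\geq4$ the connected two-point function is necessarily the ambient one. For boundaries and for $q=2,3$ there is an infinite-dimensional family, which we give explicitly in terms of a Herglotz function. For $\Delta<\frac d2$, where the ambient field is a random distribution, we realize each solution by a network with a genuine probability law. Its correlators are finite and exactly invariant under the defect conformal group at any density of defect neurons. In the limit of infinite density the whole theory is reflection positive.
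\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Boundaries and defects are among the basic observables of a Conformal Field Theory (CFT). Given an ambient CFT, one would like to know which conformal defects it supports. Symmetry alone leaves a great deal of freedom \cite{Billo}. The restrictive conditions are unitarity and the requirement that the ambient dynamics be unchanged away from the defect.

A Neural Network Field Theory (NN-FT) defines a Euclidean field by an architecture and a law for its parameters \cite{HMS,Halverson}. Halverson, Naskar and Tian obtained conformal fields from homogeneous networks on embedding space, and showed that the infinite-width limit is a generalized free field \cite{HNT}. Capuozzo, Robinson and Suzzoni extended this formalism to defects, and computed one- and two-point functions for the architecture $(\Theta\cdot X)^{-\Delta}$ \cite{CRS}. Their models with $\Delta<0$ are non-unitary. For $\Delta>0$ their correlators are defined by regularization and analytic continuation, the one-point function vanishes, and positivity fails in ranges of $\Delta$.

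Later work has treated free boundary conditions in two dimensions \cite{Robinson}, spinning fields \cite{DHN}, the algebra of the non-unitary models \cite{LN}, and scalars in AdS \cite{AAB}. Every probability measure on distributions has some network description \cite{FHM}, but that theorem does not say which defects exist. It is also known that finite-width networks typically violate reflection positivity or clustering \cite{FM,Harvey}.

On the CFT side, Lauria, Liendo, van Rees and Zhao analyzed unitary defects for the free scalar, $\Delta=\frac{d-2}{2}$ \cite{LLRZ}. There the equation of motion allows at most two defect primaries for each transverse spin. A generalized free field has no local equation of motion, so its defect spectrum is not fixed in advance. The known defects include image solutions \cite{LRR} and the perturbative fixed points of Bianchi, Cardinale and de Sabbata \cite{BCS}. Without positivity, the boundary crossing equation has infinitely many mean-field solutions \cite{Hogervorst}. We know of no classification of the unitary solutions.

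In the present work we give this classification for the two-point function, for all $\Delta>\frac{d-2}{2}$ and every defect dimension $p\geq1$ and codimension $q\geq1$ (theorem~\ref{thm:class}). The proof does not assume that the defect is Gaussian or weakly coupled. For $q\geq4$ a defect can give the field a one-point function, but cannot change its connected two-point function. For $q\leq3$ we find all solutions, including continuous families along which infinitely many defect dimensions move. For $\Delta<\frac d2$ we then build a network for each solution (theorem~\ref{thm:net}). It needs neither a Wick rotation nor a regulator, and we compute all of its $n$-point functions. Since a Gaussian theory is fixed by its one- and two-point functions, this settles the problem at infinite width.

Several of our tools come from elsewhere. Sum rules with double zeros on a generalized free spectrum are an idea from the analytic functional bootstrap \cite{Mazac,KP,MRZ}. Our way of solving them follows Krein's treatment of the continuation problem for positive definite functions \cite{KL}. Poisson processes have been used before to obtain exactly conformal random fields, for example in \cite{FK}.

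We set up notation in \sn{background}. The classification and the network are in \sn{main}, and examples are in \sn{examples}. We discuss open problems in \sn{conclusion}. The technical lemmas are proved in App.~\ref{app:identities}.

\section{Background}\label{sec:background}

In this section we recall the kinematics of defects, the defect conformal blocks, and two facts about Herglotz functions.

\subsection{Conformal defects in embedding space}

We use the notation of \cite{Billo,CRS}. A point $x=(y,x_\perp)\in\R^p\times\R^q$, with $d=p+q$, lifts to a null vector $X\in\R^{d+1,1}$ such that $-2X_1\cdot X_2=|x_{12}|^2$. The defect lies at $x_\perp=0$. The scalar product splits into a tangential part $\bullet$ and a normal part $\circ$, and we write $r=\sqrt{X\circ X}$. The tangential part of $X/r$ lies on the hyperboloid $\HH^{p+1}$, the future sheet of $\Theta\bullet\Theta=-1$. The cross ratios are
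\begin{equation}
\chi=-\frac{2X_1\bullet X_2}{r_1r_2}=\frac{|y_{12}|^2+r_1^2+r_2^2}{r_1r_2}=2\cosh u\,,\qquad \cos\psi=\frac{X_1\circ X_2}{r_1r_2}\,,
\end{equation}
where $u$ is the geodesic distance on $\HH^{p+1}$. By $q=1$ we always mean a boundary, so that $x_\perp>0$ and $\psi=0$. Invariance under $SO(p+1,1)\times SO(q)_N$ gives
\begin{equation}\label{eq:correlators}
\langle\Phi(X)\rangle=\frac{b}{r^\Delta}\,,\qquad \langle\Phi(X_1)\Phi(X_2)\rangle_c=\frac{G(\chi,\psi)}{(r_1r_2)^\Delta}\,.
\end{equation}

The ambient field $\Phi_0$ has two-point function $|x_{12}|^{-2\Delta}$, and throughout
\begin{equation}
\epsilon:=\Delta-\tfrac{d-2}{2}>0\,.
\end{equation}
We compare every defect with a reference field. For $q\geq2$ this is $\Phi^\rf=\Phi_0$. For $q=1$ it is the Dirichlet field $\Phi^\rf=[\Phi_0(y,r)-\Phi_0(y,-r)]/\sqrt2$. Thus
\begin{equation}
G^\rf=\begin{cases}(\chi-2\cos\psi)^{-\Delta}\,,&q\geq2\,,\\ (\chi-2)^{-\Delta}-(\chi+2)^{-\Delta}\,,&q=1\,.\end{cases}
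\end{equation}

\subsection{Defect conformal blocks}

For $q\geq2$ we decompose $G=\sum_{s\geq0}Z_s(\psi)\,G_s(\chi)$ into \emph{sectors} of transverse spin $s$. Here $Z_s=\frac{2s+q-2}{q-2}\,C_s^{(q/2-1)}(\cos\psi)$ is a positive definite kernel on $S^{q-1}$. For $q=2$ this means $Z_0=1$ and $Z_{s>0}=2\cos s\psi$. For $q=1$ there is one sector, $G_0=G$.

A defect primary of dimension $\widehat\Delta=\frac p2+\mu$ and its descendants contribute to $G_s$ the block \cite{Billo}
\begin{equation}\label{eq:block}
g_\mu(\chi)=\frac{1}{2\pi^{p/2}}\sum_{n\geq0}\frac{\Gamma(\mu+\frac p2+2n)}{n!\,\Gamma(\mu+1+n)}\,\chi^{-\mu-\frac p2-2n}\,,\qquad\chi>2\,.
\end{equation}
The primary lies above the unitarity bound when $\mu>-\mu_*$, where $\mu_*=\min(1,\frac p2)$. All coefficients in \eq{block} are then positive. The block is a Green function of $-\nabla^2-\frac{p^2}4+\mu^2$ on $\HH^{p+1}$, with the standard representations \cite{BBGMS}
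\begin{align}
g_\mu&=(r_1r_2)^{\frac p2}\int\frac{\dd^pk}{(2\pi)^p}\,e^{ik\cdot y_{12}}\int_0^\infty v\,\dd v\,\frac{J_\mu(vr_1)J_\mu(vr_2)}{k^2+v^2}\label{eq:JJ}\\
&=(r_1r_2)^{\frac p2}\int\frac{\dd^pk}{(2\pi)^p}\,e^{ik\cdot y_{12}}\,I_\mu(|k|r_<)K_\mu(|k|r_>)\,.\label{eq:IK}
\end{align}

We also use the Plancherel theorem on $\HH^{p+1}$ \cite{Helgason}. The spectral density of $-\nabla^2-\frac{p^2}{4}$ at eigenvalue $\nu^2$ has the kernel
\begin{equation}
\Omega_\nu(\chi)=\frac{i\nu}{\pi}\big(g_{i\nu}(\chi)-g_{-i\nu}(\chi)\big)\,.
\end{equation}
For $\chi\geq2$ it obeys $|\Omega_\nu(\chi)|\leq\Omega_\nu(2)$, and $\Omega_\nu(2)$ is $O(\nu^2)$ at small $\nu$ and polynomially bounded. If $f=\int_0^\infty\dd\nu\,\tilde f(\nu)\,\Omega_\nu$, we call $\tilde f$ the spherical transform of $f$. Convolution multiplies spherical transforms, and $\Vert f\Vert_{L^2}^2=\int_0^\infty\dd\nu\,|\tilde f|^2\,\Omega_\nu(2)$.

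In each sector the reference field contains a single tower of primaries \cite{LLMS}. Define
\begin{equation}
\ell=\begin{cases}\frac q2-1+s\,,&q\geq2\,,\\ \frac12\,,&q=1\,,\end{cases}\qquad a=\ell+\epsilon\,,\qquad\mu_j=a+2j\,,\qquad\lambda_j=\mu_j^2\,.
\end{equation}
Then, as we derive in lemma~\ref{lem:transform},
\begin{equation}\label{eq:refdata}
G^\rf_s=\sum_{j\geq0}c_j\,g_{\mu_j}\,,\qquad c_j=4\kappa\,\mu_j\,\frac{\Gamma(a+j)\,\Gamma(\epsilon+j)}{j!\,\Gamma(\ell+1+j)}\asymp j^{2\epsilon-1}\,.
\end{equation}
Here $\kappa=\pi^{p/2}\Gamma(\frac q2)/[2\Gamma(\Delta)\Gamma(\epsilon)]$ for $q\geq2$, and $\kappa$ is twice this expression for $q=1$. The symbol $\asymp$ denotes the growth at large $j$ up to a positive constant.

\subsection{Herglotz functions}

A Herglotz function $F$ is holomorphic on the upper half-plane with $\operatorname{Im}F\geq0$. We extend it by $F(\bar z)=\overline{F(z)}$. If $F\not\equiv0$, then $-1/F$ is also Herglotz. Such functions are exactly those of the form \cite{GT}
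\begin{equation}\label{eq:herglotz}
F(z)=F_0+F_1z+\int_\R\dd n(\lambda)\Big(\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Big)\,,\qquad\int\frac{\dd n(\lambda)}{1+\lambda^2}<\infty\,,
\end{equation}
with $F_0$ real, $F_1\geq0$ and $n$ a positive measure. We need two consequences. First, the atoms of $n$ are $n(\{\lambda\})=\lim_{\eta\downarrow0}(-i\eta)F(\lambda+i\eta)$. Second, if $F$ is holomorphic on $\C\setminus[0,\infty)$ and $F(-\infty)=0$, then $F=\int_{[0,\infty)}\dd n(\lambda)/(\lambda-z)$ with $\int\dd n/(1+\lambda)<\infty$.

\section{Unitary conformal defects in NN-FTs}\label{sec:main}

We first state what we require of a defect, then solve these requirements, and finally build the networks.

\subsection{Unitarity and causality}

We call $G$ \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[\bf(U)] In each sector, $G_s(\chi)=\int\dd\varrho_s(\mu)\,g_\mu(\chi)$ for all $\chi>2$, where $\varrho_s$ is a positive measure on $(-\mu_*,\infty)$.
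\item[\bf(C)] The difference $G-G^\rf$ extends holomorphically to $\chi\in\C\setminus(-\infty,-2]$, and the extension is continuous in $(\chi,\psi)$.
\end{itemize}

Condition (U) is the defect OPE of a unitary theory, with a continuous spectrum allowed. The endpoint $\mu=-\mu_*$ is excluded for the usual reasons. For $p>2$ it describes a decoupled free field. For $p\leq2$ it describes an operator of dimension zero, which is absent from the connected correlator of a clustering defect.

Condition (C) says that the defect changes the dynamics only where it sits. To see this, continue one coordinate along the defect to real time $t$. By (U), $G$ is holomorphic off the real $\chi$-axis, and its discontinuity there is the expectation value of the commutator. The inequality $\chi>-2$ reads $t_{12}^2-|\vec y_{12}|^2<(r_1+r_2)^2$. It holds exactly when no causal curve between the two points meets the defect. So (C) asks that the expectation value of the commutator keep its ambient value until a signal has had time to reflect off the defect.

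\subsection{Classification of two-point functions}

In each sector we introduce an entire function with simple zeros at the $\lambda_j$, and a positive sequence:
\begin{equation}\label{eq:A}
A(z)=\frac{\kappa^{-1/2}}{\Gamma\big(\frac{a+\sqrt z}2\big)\Gamma\big(\frac{a-\sqrt z}2\big)}\,,\qquad
\tau_j=\frac1{c_jA'(\lambda_j)^2}=4\mu_j\frac{\Gamma(a+j)\Gamma(\ell+1+j)}{j!\,\Gamma(\epsilon+j)}\asymp j^{2\ell+1}\,.
\end{equation}
We used $A'(\lambda_j)=(-1)^{j+1}j!/[4\sqrt\kappa\,\mu_j\Gamma(a+j)]$. The dependence on the codimension will come from
\begin{equation}\label{eq:threshold}
\sum_j\frac{\tau_j}{1+\lambda_j^2}<\infty\quad\Longleftrightarrow\quad\ell<1\quad\Longleftrightarrow\quad q\leq3\ \text{ and }\ s=0\,.
\end{equation}
In these sectors $\ell=0$ for $q=2$, and $\ell=\frac12$ for $q=1,3$. There we define
\begin{equation}\label{eq:P}
P(z)=\begin{cases}\dfrac{\Gamma'}{\Gamma}\Big(\dfrac{a+\sqrt z}2\Big)+\dfrac{\Gamma'}{\Gamma}\Big(\dfrac{a-\sqrt z}2\Big)\,,&q=2\,,\\[3ex]
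\pi\,\dfrac{\Gamma\big(\frac{a+\sqrt z}2\big)\Gamma\big(\frac{a-\sqrt z}2\big)}{\Gamma\big(\frac{a-1+\sqrt z}2\big)\Gamma\big(\frac{a-1-\sqrt z}2\big)}\,,&q=1,3\,.\end{cases}
\end{equation}
This function is meromorphic, with simple poles of residue $\tau_j$ at the $\lambda_j$. By Stirling's formula it is $O(|z|^{1/2})$ on the circles $|\sqrt z|=\mu_j+1$, and $P(z)\to+\infty$ as $z\to-\infty$. Cauchy's theorem therefore gives
\begin{equation}\label{eq:Psum}
-P(z)=-P(0)+\sum_j\tau_j\Big(\frac1{\lambda_j-z}-\frac1{\lambda_j}\Big)\,,
\end{equation}
so $-P$ is Herglotz.

We call $h$ \emph{allowed} if it is a Herglotz function, holomorphic on $\C\setminus[0,\infty)$, with $h(0^-)\leq P(0)$. Then $h-P$ is Herglotz, is negative on $(-\infty,0)$, and tends to $-\infty$ as $z\to-\infty$. Hence
\begin{equation}\label{eq:W}
W(z):=\frac1{P(z)-h(z)}=\int_{[0,\infty)}\frac{\dd\omega(\lambda)}{\lambda-z}
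\end{equation}
for a positive measure $\omega$. We also allow $h=\infty$, meaning $W=0$ and $\omega=0$.

For $h\neq\infty$, the measure of $h-P$ has an atom of mass $\tilde\tau_j\geq\tau_j$ at $\lambda_j$. Thus $W(\lambda_j+i\eta)/(i\eta)\to1/\tilde\tau_j$. Taking the real part and using monotone convergence gives the first relation below. The second then follows from $W(\lambda_j+i\eta)\to0$:
\begin{equation}\label{eq:Dj}
D_j:=\int\frac{\dd\omega(\lambda)}{(\lambda-\lambda_j)^2}\leq\frac1{\tau_j}\,,\qquad\int\frac{\dd\omega(\lambda)}{\lambda-\lambda_j}=0\,.
\end{equation}
Consequently, with $\lambda=\mu^2$,
\begin{equation}\label{eq:rhoh}
\dd\varrho_h(\mu):=\frac{\dd\omega(\lambda)}{A(\lambda)^2}+\sum_jc_j\,(1-\tau_jD_j)\,\delta(\mu-\mu_j)\,\dd\mu
\end{equation}
is a positive measure on $\mu\geq0$.

\begin{theorem}\label{thm:class}
Let $p\geq1$ and $\Delta>\frac{d-2}2$.
\begin{enumerate}
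\item[(i)] If $q\geq4$, the only admissible two-point function is $G=G^\rf$.
\item[(ii)] If $q\leq3$, the admissible two-point functions are exactly
\begin{equation}\label{eq:main}
G=G^\rf+\underbrace{\int_0^\infty\dd\nu\,\frac{W(-\nu^2)}{A(-\nu^2)^2}\,\Omega_\nu(\chi)}_{H_W(\chi)}+\underbrace{\int\dd\varrho_\Lt(\mu)\,\big(g_{-\mu}(\chi)-g_\mu(\chi)\big)}_{H_\Lt(\chi)}\,.
\end{equation}
Here $A$ and $W=1/(P-h)$ refer to the sector $s=0$, and $h$ is allowed. The measure $\varrho_\Lt$ lives on $(0,\mu_*)$, obeys $0\leq\varrho_\Lt\leq\varrho_h$, and is such that $\int\dd\varrho_\Lt\,g_{-\mu}$ converges. Different pairs $(h,\varrho_\Lt)$ give different $G$.
\end{enumerate}
In case (ii), the defect OPE data at $s=0$ are obtained from $\varrho_h$ by moving the part $\varrho_\Lt$ from $\mu$ to $-\mu$.
\end{theorem}

The measure $\varrho_\Lt$ thus describes the \emph{light} primaries, those with $\widehat\Delta<\frac p2$.

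\begin{proof}
Let $G$ be admissible and fix a sector. Let $m$ be the image of $\varrho_s$ under $\mu\mapsto\lambda=\mu^2$. By lemma~\ref{lem:sumrule}, causality implies the sum rules
\begin{equation}\label{eq:sumrule}
\int\dd m(\lambda)\,\frac{A(\lambda)^2}{(\lambda-\lambda_j)(\lambda-\lambda_k)}=\frac{\delta_{jk}}{\tau_j}\,,\qquad j,k\geq0\,,
\end{equation}
whose integrands are entire. Put $\dd\omega=A^2\dd m$. This positive measure has no atoms at the $\lambda_j$. Separating the atoms of $m$ at these points, \eq{sumrule} becomes
\begin{equation}\label{eq:sumrule2}
\int\frac{\dd\omega}{(\lambda-\lambda_j)(\lambda-\lambda_k)}=0\quad(j\neq k)\,,\qquad
D_j:=\int\frac{\dd\omega}{(\lambda-\lambda_j)^2}=\frac1{\tau_j}\Big(1-\frac{m(\{\lambda_j\})}{c_j}\Big)\leq\frac1{\tau_j}\,.
\end{equation}
If $\omega=0$, these relations give $m=\sum_jc_j\delta_{\lambda_j}$.

Suppose that $\omega\neq0$, and consider the Herglotz function
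\begin{equation}
W(z)=\int\dd\omega(\lambda)\Big(\frac1{\lambda-z}-\frac1{\lambda-\lambda_j}\Big)=(z-\lambda_j)\int\frac{\dd\omega(\lambda)}{(\lambda-z)(\lambda-\lambda_j)}\,.
\end{equation}
The integral converges because $D_j<\infty$. By the first relation in \eq{sumrule2} it does not depend on $j$. Dominated convergence then gives $W(\lambda_j+i\eta)/(i\eta)\to D_j>0$ for every $j$. So the measure of the Herglotz function $-1/W$ has an atom of mass $1/D_j\geq\tau_j$ at every $\lambda_j$. By \eq{herglotz} and \eq{threshold}, this is possible only if $\ell<1$.

In a sector with $\ell\geq1$ we therefore have $m=\sum_jc_j\delta_{\lambda_j}$. Since $\mu_j\geq\ell+\epsilon>\mu_*$, none of these atoms can come from a negative $\mu$. Hence $G_s=G_s^\rf$. As $G^\rf$ is admissible, this proves (i). For $q\leq3$ it leaves only the sector $s=0$.

In that sector, set $h=\infty$ if $\omega=0$, and $h=P-1/W$ otherwise. In the second case the measure of $-1/W$ dominates that of $-P$, so $h$ is Herglotz by \eq{Psum}. On $(-\infty,0)$ the function $W$ is holomorphic and strictly increasing, so it has at most one zero there. Thus $h$ is holomorphic and non-decreasing on some half-line $(-\infty,-R]$, and is bounded above on it. It follows that $1/W=P-h\to+\infty$ as $z\to-\infty$. Hence $W(-\infty)=0$, and $W>0$ on the whole negative axis. This shows that $h$ is holomorphic there and that $h<P$, so $h$ is allowed.

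The measure $\omega$ is now the one in \eq{W}, and \eq{sumrule2} identifies $m$ with $\varrho_h$. Let $\varrho_\Lt$ be the reflection of the part of $\varrho_0$ at $\mu<0$. Then $\varrho_\Lt\leq\varrho_h$ and
\begin{equation}\label{eq:G0}
G_0=\int\dd\varrho_h\,g_\mu+H_\Lt=G_0^\rf+H_W+H_\Lt\,,
\end{equation}
where the second equality is lemma~\ref{lem:resum}. This is \eq{main}.

Conversely, take any $(h,\varrho_\Lt)$ as in (ii). Reading \eq{G0} from right to left shows that \eq{main} obeys (U), with the stated OPE data. It obeys (C) by lemma~\ref{lem:holo}. Finally, $G$ determines the Laplace transform of $\varrho_0$ by lemma~\ref{lem:transform}. It therefore determines $\varrho_\Lt$, $\omega$ and $h$.
\end{proof}

Two bounds follow for $q\leq3$. Let
\begin{equation}
\gamma=a+\tfrac p2=\begin{cases}\Delta\,,&q=2,3\,,\\ \Delta+1\,,&q=1\,,\end{cases}
\end{equation}
be the lowest defect dimension of the reference field. First, every admissible $G\neq G^\rf$ has spectral weight at $\widehat\Delta<\gamma$. Indeed, if $\omega\neq0$, the relation $\int\dd\omega/(\lambda-\lambda_0)=0$ forces $\omega$ to have weight below $\lambda_0$, while if $\omega=0$ then $\varrho_\Lt\neq0$. Second, $H_W$ and $H_\Lt$ are covariances, as we show next. With $\Phi^2$ defined by subtracting the ambient propagator, this gives $r^{2\Delta}\langle\Phi^2\rangle\geq b^2$ for $q=2,3$, and $r^{2\Delta}\langle\Phi^2\rangle\geq b^2-4^{-\Delta}$ for $q=1$. Equality holds only for $G=G^\rf$.

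\subsection{The network}\label{sec:network}

No non-zero random vector $\Theta\in\R^{p+1,1}$ has an invariant probability law. Each null component of $\Theta$ is rescaled by some boost, so invariance forces it to vanish almost surely. This is why the Gaussian priors of \cite{HNT,CRS} require a Wick rotation. An infinite \emph{collection} of neurons can nevertheless have an invariant law. We draw the input weights $\{\Theta_i\}$ from a Poisson process on $\HH^{p+1}$ with intensity $N\,\dd\Theta$, where $\dd\Theta$ is the hyperbolic volume. The density $N$ plays the role of the width. The output weights $w_i$ are independent standard normal variables.

Given $b\in\R$ and an admissible $G$, our architecture is
\begin{equation}\label{eq:arch}
\Phi(X)=\Phi^\rf(X)+\frac1{r^\Delta}\bigg[\,b+\frac1{\sqrt N}\sum_iw_i\,\sigma\Big(-\frac{2\,\Theta_i\bullet X}{r}\Big)+\varphi_\Lt(X)\bigg]\,,
\end{equation}
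with the activation function
\begin{equation}\label{eq:activation}
\sigma(\chi)=\int_0^\infty\dd\nu\,\frac{\sqrt{W(-\nu^2)}}{A(-\nu^2)}\,\Omega_\nu(\chi)\,.
\end{equation}
The three random terms in \eq{arch} are independent. For $q\geq4$ we have $\sigma=0$ and $\varphi_\Lt=0$.

The fields $\Phi_0$ and $\varphi_\Lt$ are random-feature networks at infinite width, of the kind used in \cite{Halverson,AAB}. To define $\varphi_\Lt$, we use \eq{IK} and $I_{-\mu}-I_\mu=\frac2\pi\sin(\pi\mu)K_\mu$ to write
\begin{equation}
H_\Lt=(r_1r_2)^{\frac p2}\!\int\dd\Lambda\,\cos(k\cdot y_{12})\,K_\mu(|k|r_1)K_\mu(|k|r_2)\,,\qquad\dd\Lambda=\frac{2\sin\pi\mu}{\pi}\,\dd\varrho_\Lt(\mu)\frac{\dd^pk}{(2\pi)^p}\geq0\,.
\end{equation}
Draw $(\mu_i,k_i)$ independently from a probability measure $\Pi$ equivalent to $\Lambda$, together with uniform phases $\vartheta_i$ and standard normal weights $w_i'$. Then set
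\begin{equation}
\varphi_\Lt=\lim_{M\to\infty}\sqrt{\frac2M}\sum_{i=1}^Mw_i'\,\Big(\frac{\dd\Lambda}{\dd\Pi}(\mu_i,k_i)\Big)^{\frac12}\,r^{\frac p2}K_{\mu_i}(|k_i|r)\cos(k_i\cdot y+\vartheta_i)\,.
\end{equation}
The variance $H_\Lt(2)$ is finite by lemma~\ref{lem:holo}. By the central limit theorem, the finite-dimensional distributions converge to those of a Gaussian field with covariance $H_\Lt$. For $\Delta<\frac d2$, the same recipe with features $\cos(k\cdot x+\vartheta)$ and $\dd\Lambda\propto|k|^{2\Delta-d}\dd^dk$ gives $\Phi_0$ as a Gaussian random distribution.

\begin{theorem}\label{thm:net}
Let $\frac{d-2}2<\Delta<\frac d2$, let $b\in\R$, and let $G$ be admissible.
\begin{enumerate}
\item[(i)] For every $N>0$, \eq{arch} defines a random distribution on $r>0$, and $\Phi-\Phi^\rf$ is smooth. The law of $\Phi$ is invariant under $SO(p+1,1)\times SO(q)_N$, acting with weight $\Delta$.
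\item[(ii)] For every $N>0$, the one- and two-point functions are exactly \eq{correlators}. For $n\geq3$ the connected correlators are the absolutely convergent integrals
\begin{equation}\label{eq:npt}
\langle\Phi(X_1)\cdots\Phi(X_n)\rangle_c=\frac{\E[w^n]}{N^{\frac n2-1}}\int_{\HH^{p+1}}\dd\Theta\,\prod_{l=1}^n\frac1{r_l^\Delta}\,\sigma\Big(-\frac{2\,\Theta\bullet X_l}{r_l}\Big)\,.
\end{equation}
In particular, $\Phi$ is non-Gaussian whenever $h\neq\infty$.
\item[(iii)] As $N\to\infty$, the smeared fields converge jointly in law to those of a Gaussian field. This field is Osterwalder--Schrader positive for reflections in hyperplanes orthogonal to the defect.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eq{W}, $W(-\nu^2)\leq C(1+\nu^{-2})$. Moreover $A(-\nu^2)$ is positive, and grows like $\nu^{1-a}e^{\pi\nu/2}$. The Plancherel theorem then shows that $\sigma$ is bounded, that $(\nabla^2)^j\sigma\in L^2(\HH^{p+1})$ for all $j\geq0$, and that $\sigma*\sigma=H_W$.

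The neurons in a region $B$ contribute a centered sum whose variance is $\int_B\dd\Theta\,\sigma^2$, and similarly for $(\nabla^2)^j\sigma$. The sums over an increasing sequence of bounded regions therefore converge in mean square, in every local Sobolev norm. The limit is smooth and does not depend on the sequence of regions. Since the intensity and $\Theta\bullet X/r$ are invariant, so is the law of the limit. The fields $\Phi^\rf$ and $\varphi_\Lt$ are Gaussian with invariant covariances, and $H_\Lt$ is smooth. This proves (i).

Smear the Poisson term against a real test function $f$, and call the result $N^{-1/2}\sum_iw_i\sigma_f(\Theta_i)$. By Campbell's formula \cite{Kingman}, the logarithm of its characteristic function is
\begin{equation}
N\int\dd\Theta\,\Big(e^{-\sigma_f(\Theta)^2/2N}-1\Big)\,.
\end{equation}
Since $\sigma\in L^2\cap L^\infty$, we may differentiate under the integral to any order. This gives the covariance $H_W$ and \eq{npt}, and so proves (ii). As $N\to\infty$ the same expression tends to $-\frac12\int\dd\Theta\,\sigma_f^2$, so the limit is Gaussian.

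Let $\mathcal C$ be the covariance of the limit field, let $\theta$ be the reflection $y^1\to-y^1$, and let $f$ have compact support in $\{y^1>0,\ r>0\}$. Then $\chi>2$ between the supports of $\theta f$ and $f$, so we may use (U). In \eq{JJ} the integral over $k^1$ gives $e^{-E(|y_1^1|+|y_2^1|)}/2E$, where $E^2=v^2+\sum_{i\geq2}(k^i)^2$. As $Z_s$ is positive definite and $\varrho_s\geq0$, we see that $\mathcal C(\theta f,f)$ is a sum of integrals of absolute squares. The mean is invariant under $\theta$, so for real $f_i$ with such supports
\begin{equation}
\E\big[e^{-i\Phi(\theta f_i)}e^{i\Phi(f_j)}\big]=\overline{\E[e^{i\Phi(f_i)}]}\;\E[e^{i\Phi(f_j)}]\;e^{\mathcal C(\theta f_i,f_j)}\,.
\end{equation}
This matrix is positive semidefinite by the Schur product theorem, which proves (iii).
\end{proof}

The restriction $\Delta<\frac d2$ is needed only for the ambient field, whose covariance is otherwise not locally integrable. The defect layers in \eq{arch} exist for all $\Delta>\frac{d-2}2$.

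\section{Examples}\label{sec:examples}

In this section $q\leq3$. We first relate \eq{arch} to the reciprocal networks of \cite{CRS}, and then work out three choices of $h$. We use the standard fact that the spherical transform of $f$ is the Fourier transform in $u$ of $\int\dd^py\,f(2\cosh u+|y|^2)$ \cite{Helgason}. With \eq{power} below and the beta integral, it gives
\begin{equation}\label{eq:transforms}
\chi^{-\gamma}\ \mapsto\ \frac{\pi^{p/2}}{2\Gamma(\gamma)\sqrt\kappa\,A(-\nu^2)}\,,\qquad
(\chi+2)^{1-\gamma}\ \mapsto\ \frac{\pi^{p/2}\,\Gamma(a-1)\,|\Gamma(a-1+i\nu)|^2}{\Gamma(\gamma-1)\,\Gamma(2a-2)}\,,
\end{equation}
where the second formula requires $a>1$.

\subsection{Positivity in reciprocal layers}

The first formula in \eq{transforms} turns $H_W$ into a double convolution,
\begin{equation}
H_W=\frac{4\kappa\,\Gamma(\gamma)^2}{\pi^p}\int\dd\Theta\,\dd\Theta'\,\frac{(r_1r_2)^\gamma\;T(\Theta,\Theta')}{(-2\Theta\bullet X_1)^\gamma\,(-2\Theta'\bullet X_2)^\gamma}\,,\qquad T=\int\dd\omega(\lambda)\,g_{\sqrt\lambda}\,.
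\end{equation}
This is the covariance of a layer of reciprocal neurons whose output weights have covariance $T$. For $q=2,3$ the neurons are those of \cite{CRS}, proportional to $(\Theta\cdot X)^{-\Delta}$. Here $\Theta$ is tangential and timelike, so $\Theta\cdot X$ never vanishes. Thus (U) and (C) lead to the reciprocal architecture, and they also fix the statistics of its output weights, whose spectrum must have the form $1/(P-h)$. Independent output weights have a constant spectrum. They are excluded because $W(-\infty)=0$.

\subsection{Shadow defects}

For $h=\infty$, the measure $\varrho_h$ is the reference one. The only freedom is to move part of its lowest atom, which requires $a<\mu_*$. This gives
\begin{equation}
G=G^\rf+t\,c_0\,(g_{-a}-g_a)\,,\qquad0\leq t\leq1\,.
\end{equation}
The primary of dimension $\gamma$ is now accompanied by its shadow, of dimension $p-\gamma$. This is the structure found perturbatively in \cite{BCS}, and it is the direct analogue of the free scalar solutions of \cite{LLRZ}.

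\subsection{Defects in closed form}

For $q=1,3$ we have $P(0)\geq0$, so $h=(1-1/t)P$ is allowed for $0<t\leq1$. Then $W=t/P$, and the duplication formula gives $W/A^2=4^{2-a}\kappa\,t\,|\Gamma(a-1+i\nu)|^2$. For $a>1$ and $\varrho_\Lt=0$, \eq{transforms} yields
\begin{equation}
G=\frac1{(\chi-2)^\Delta}+\frac{2t-1}{(\chi+2)^\Delta}\quad(q=1)\,,\qquad
G=\frac1{(\chi-2\cos\psi)^\Delta}+\frac{t\,(\chi+2)^{1-\Delta}}{2(\Delta-1)}\quad(q=3)\,.
\end{equation}
The first family interpolates between the known Dirichlet and Neumann solutions \cite{LRR}. The second has $s=0$ primaries of dimensions $\Delta-1+n$, with $n\geq0$.

These families provide a check on theorem~\ref{thm:class}. In both cases $G_0$ is a positive multiple of $(\chi-2)^{1-\gamma}+(2t-1)(\chi+2)^{1-\gamma}$. By \eq{gegen} with $\Delta$ replaced by $\gamma-1$, its OPE coefficients are positive multiples of $1+(-1)^n(2t-1)$. So (U) holds exactly for $0\leq t\leq1$, as the theorem requires.

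\subsection{Lines of defects}

Every real constant $h\leq P(0)$ is allowed. In this case $D_j=1/\tau_j$, so the reference tower disappears from the sector $s=0$. For $\varrho_\Lt=0$ it is replaced by primaries of dimension $\widehat\Delta=\frac p2+\mu$, where
\begin{equation}
P(\mu^2)=h\,,\qquad\varrho_h(\{\mu\})=-\frac1{P'(\mu^2)\,A(\mu^2)^2}>0\,.
\end{equation}
By \eq{Psum} there is exactly one root in $[0,a)$, and exactly one in each interval $(\mu_j,\mu_{j+1})$. As $h$ increases from $-\infty$ to $P(0)$ all the roots decrease, and the lowest dimension runs from $\gamma$ down to $\frac p2$. For each $q\leq3$ we thus have a line of defects with a discrete spectrum that varies continuously. Rational functions $h$ give families with any finite number of parameters.

\section{Conclusion}\label{sec:conclusion}

We have found all unitary and causal two-point functions of a generalized free scalar in the presence of a conformal defect. For $\Delta<\frac d2$ we have realized each of them, together with an arbitrary one-point function, by the network in \eq{arch}. Its expectations are ordinary averages, its defect OPE converges with all descendants included, and its short-distance singularity is the ambient one.

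The formalism of \cite{CRS} treats all codimensions alike. Once unitarity and causality are imposed, a change in the connected two-point function requires $q\leq3$. The same threshold governs the existence of point interactions for the Laplacian on $\R^q$ \cite{AGHH}, and $W=1/(P-h)$ has the form of Krein's resolvent formula. This suggests viewing $h$ as a coupling on a brane $\HH^{p+1}\subset\HH^{d+1}$. Our proofs do not use this picture.

\subsection*{Future Directions}
\begin{itemize}
\item \textbf{Higher-point positivity.} At finite $N$ we have proved exact conformal invariance of all correlators, but reflection positivity only for the two-point function. In view of \cite{FM,Harvey}, we do not expect it to hold in full. Theorem~\ref{thm:class} also applies to interacting defects, and it remains open which pairs $(h,\varrho_\Lt)$ they realize.
\item \textbf{Triviality in high codimension.} For $q\geq4$ we have shown that the defect OPE of $\Phi$ has the generalized free spectrum. The methods of \cite{LLRZ} may extend this to a proof that all correlators of $\Phi$ are Gaussian.
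\item \textbf{Monodromy and spin.} The solution of the sum rules uses little beyond the growth of $\tau_j$. We expect it to extend to monodromy defects and to the spinning fields of \cite{DHN}, with matrix-valued $h$.
\end{itemize}

\appendix
\section{Useful identities}\label{app:identities}

The map $\chi=2\cosh u$ identifies holomorphic functions on $\C\setminus(-\infty,-2]$ with even holomorphic functions on the strip $|\operatorname{Im}u|<\pi$. We use the following form of the Abel transform and its inverse:
\begin{align}
\mathcal A[f](u)&=-4\sinh u\int_{\R^p}\dd^py\,f'(2\cosh u+|y|^2)\,,\\
\mathcal I[L](\chi)&=\frac1{\pi^p}\int_{\R^p}\dd^py\,\bigg[(-\partial_{\chi'})^{p-1}\frac{L(u')}{4\sinh u'}\bigg]_{\chi'=2\cosh u'=\chi+|y|^2}\,.\label{eq:I}
\end{align}

\begin{lemma}\label{lem:transform}
For $\operatorname{Re}\mu>-\mu_*$ we have $\mathcal A[g_\mu]=e^{-\mu u}$ and $\mathcal I[e^{-\mu u}]=g_\mu$. Moreover, \eq{refdata} holds.
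\end{lemma}

\begin{proof}
The first two statements follow term by term from \eq{block} and
\begin{equation}\label{eq:power}
\int\frac{\dd^py}{(\chi+|y|^2)^\alpha}=\pi^{\frac p2}\frac{\Gamma(\alpha-\frac p2)}{\Gamma(\alpha)}\chi^{\frac p2-\alpha}\,,\qquad\frac{e^{-\mu u}}{2\sinh u}=\sum_{n\geq0}\binom{\mu+2n}{n}\chi^{-\mu-1-2n}\,.
\end{equation}
Put $\beta=\Delta-\frac p2$. The same integral and the generating function of the Gegenbauer polynomials give
\begin{equation}\label{eq:gegen}
\mathcal A\big[(\chi-2\cos\psi)^{-\Delta}\big]=\frac{2\pi^{p/2}\Gamma(\beta)}{\Gamma(\Delta)}\sum_{n\geq0}(\beta+n)\,C_n^{(\beta)}(\cos\psi)\,e^{-(\beta+n)u}\,,
\end{equation}
understood by continuity at $\beta=0$. The integral also shows that $\mathcal I$ inverts $\mathcal A$ on this function. For $q\geq2$ we insert the connection formula \cite[eq.~18.18.16]{DLMF},
\begin{equation}
C_n^{(\beta)}(\cos\psi)=\sum_{s+2j=n}\frac{(\beta)_{s+j}\,(\epsilon)_j}{j!\,(\frac q2)_{s+j}}\,Z_s(\psi)\,.
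\end{equation}
For $q=1$ we use $C_n^{(\beta)}(\pm1)=(\pm1)^n(2\beta)_n/n!$, so that only $n=2j+1$ survives. In each sector the result is $\sum_jc_je^{-\mu_ju}$. All terms are positive, so we may apply $\mathcal I$ term by term.
\end{proof}

\begin{lemma}\label{lem:sumrule}
Let $G$ be admissible and fix a sector. Let $F(\mu)$ be an even entire function of exponential type at most $\pi$, with $F(\mu)=O(|\mu|^{-\alpha})$ on the real axis for some $\alpha>2\epsilon$. Then
\begin{equation}\label{eq:F}
\int\dd\varrho_s(\mu)\,F(\mu)=\sum_jc_jF(\mu_j)\,,
\end{equation}
with absolute convergence. In particular, \eq{sumrule} holds.
\end{lemma}

\begin{proof}
We first pass to the Laplace transform. The measure $\varrho_s$ is finite on $\mu\leq1$, because the $n=1$ term of \eq{block} is bounded below there. The range $\mu>1$ contributes $O(\chi^{-p/2-2})$ to $G_s'$ at large $\chi$. By Tonelli's theorem and lemma~\ref{lem:transform}, $\mathcal A[G_s]=\int\dd\varrho_s\,e^{-\mu u}$ is therefore finite for $u>0$.

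Positivity of the series also gives $|G_s'(\chi)|\leq|G_s'(|\chi|)|$ for $\operatorname{Re}\chi>2$, and the same holds for $G^\rf_s$. Together with (C), this shows that $\int\dd^py\,(G_s-G_s^\rf)'(\chi+|y|^2)$ converges locally uniformly on $\C\setminus(-\infty,-2]$. Hence
\begin{equation}
L(u):=\mathcal A[G_s-G_s^\rf]=\int\dd\varrho_s\,e^{-\mu u}-\sum_jc_je^{-\mu_ju}\qquad(\operatorname{Re}u>0)
\end{equation}
extends to an \emph{odd} holomorphic function on $|\operatorname{Im}u|<\pi$. In particular $L$ is bounded near $u=0$. Setting $u=1/R$ shows that $\varrho_s(\{\mu\leq R\})=O(R^{2\epsilon})$.

Let $f\in C_c^\infty(-\pi,\pi)$ be even, with Fourier transform $\hat f$. As $\delta\downarrow0$, the integral $\int\dd t\,f(t)L(\delta+it)$ tends to $\int\dd t\,f(t)L(it)=0$. This proves \eq{F} for $F=\hat f$.

Next we improve the bound on $\varrho_s$. Choose such an $f$ with $\hat f\geq0$ on $\R$ and $\hat f\geq1$ on $[-1,1]$. Applying \eq{F} to $\hat f(\mu-R)+\hat f(\mu+R)$, and using $c_j\asymp j^{2\epsilon-1}$, we find
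\begin{equation}\label{eq:local}
\varrho_s([R-1,R+1])\leq C(1+R)^{2\epsilon-1}\,,\qquad R\geq0\,.
\end{equation}

For general $F$ and $0<\delta<\frac14$, put $F_\delta(\mu)=F((1-2\delta)\mu)\,\hat f(\delta\mu)/\hat f(0)$. This function is even, has type less than $\pi$, and decays rapidly on $\R$. By the Paley--Wiener theorem it is of the kind already treated. It is bounded by $C(1+|\mu|)^{-\alpha}$ uniformly in $\delta$, and this bound is integrable by \eq{local}. Dominated convergence gives \eq{F}.

Finally, take $F=A(\mu^2)^2/[(\mu^2-\lambda_j)(\mu^2-\lambda_k)]$. For $\operatorname{Re}\mu\geq0$ and large $|\mu|$, the reflection formula and Stirling's formula give
\begin{equation}\label{eq:stirling}
A(\mu^2)=\frac{1}{\pi\sqrt\kappa}\Big(\frac\mu2\Big)^{1-a}\sin\frac{\pi(a-\mu)}2\,\big(1+O(1/|\mu|)\big)\,.
\end{equation}
So $F$ has type $\pi$, and we may take $\alpha=2a+2>2\epsilon$. The right-hand side of \eq{F} is $\delta_{jk}c_jA'(\lambda_j)^2=\delta_{jk}/\tau_j$.
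\end{proof}

\begin{lemma}\label{lem:resum}
For every allowed $h$ and every $\chi>2$, we have $\int\dd\varrho_h\,g_\mu=G_0^\rf+H_W$.
\end{lemma}

\begin{proof}
Fix $\chi=2\cosh u>2$, and let $\Psi(z)=g_{\sqrt z}(\chi)/A(z)^2$ on $\C\setminus(-\infty,0]$. From \eq{I},
\begin{equation}
|g_\mu(\chi)|\leq C(1+|\mu|)^{p-1}e^{-u\operatorname{Re}\mu}\,,\qquad\operatorname{Re}\mu\geq0\,.
\end{equation}
With \eq{stirling}, this makes $\Psi$ exponentially small in $j$ on the circles $|\sqrt z|=\mu_j+1$. It has double poles at the $\lambda_j$, and its jump across the negative axis is fixed by $\Omega_\nu$. For $\lambda>0$ away from the poles, Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
\Psi(\lambda)=\sum_j\bigg[\frac{c_j\tau_j\,g_{\mu_j}(\chi)}{(\lambda-\lambda_j)^2}+\frac{\beta_j}{\lambda-\lambda_j}\bigg]+\int_0^\infty\frac{\dd\nu\;\Omega_\nu(\chi)}{(\lambda+\nu^2)\,A(-\nu^2)^2}\,.
\end{equation}
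The residues $\beta_j$ and the double-pole coefficients decay exponentially, by the same estimates. The formula extends to $\lambda=0$ because $\Omega_\nu=O(\nu^2)$.

We may integrate \eq{cauchy} against $\omega$ term by term, since $D_j\leq1/\tau_j$, $W(-\nu^2)\leq C(1+\nu^{-2})$, and
\begin{equation}
\int\frac{\dd\omega}{|\lambda-\lambda_j|}\leq D_j+(2+\lambda_j)\int\frac{\dd\omega}{1+\lambda}\,.
\end{equation}
By \eq{Dj} the simple poles drop out, leaving $\int\dd\omega\,\Psi=\sum_jc_j\tau_jD_j\,g_{\mu_j}+H_W$. Adding the atoms in \eq{rhoh} gives $\sum_jc_jg_{\mu_j}+H_W$.
\end{proof}

\begin{lemma}\label{lem:holo}
The functions $H_W$ and $H_\Lt$ in \eq{main} extend holomorphically to $\C\setminus(-\infty,-2]$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem:transform}, $\Omega_\nu=\mathcal I[\frac{2\nu}\pi\sin\nu u]$ and $g_{-\mu}-g_\mu=\mathcal I[2\sinh\mu u]$. The ratios $\sin\nu u/\sinh u$ and $\sinh\mu u/\sinh u$ are even and holomorphic on the strip. They are therefore holomorphic functions of $\chi$ on the cut plane.

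Let $\chi$ range over a compact subset of the cut plane. There are $c,\delta>0$ such that $|\operatorname{Im}u|\leq\pi-\delta$ on every disc of radius $c(1+|\chi'|)$ centered at a point $\chi'=\chi+|y|^2$. Cauchy's estimates on these discs give
\begin{equation}
\Big|\partial_{\chi'}^{p-1}\frac{\sin\nu u'}{\sinh u'}\Big|\leq C\nu\,e^{(\pi-\delta)\nu}\,\frac{\log(2+|\chi'|)}{(1+|\chi'|)^p}\,,\qquad
\Big|\partial_{\chi'}^{p}\frac{\sinh\mu u'}{\sinh u'}\Big|\leq\frac C{(1+|\chi'|)^p}\,,
\end{equation}
uniformly in $\nu>0$ and $0<\mu<1$. Both bounds are integrable over $y\in\R^p$.

The first bound gives $|\Omega_\nu(\chi)|\leq C\nu^2e^{(\pi-\delta)\nu}$. Since $A(-\nu^2)^{-2}=O(\nu^{2a-2}e^{-\pi\nu})$ and $W(-\nu^2)\leq C(1+\nu^{-2})$, the integral defining $H_W$ converges locally uniformly. The second bound shows that $\partial_\chi(g_{-\mu}-g_\mu)$ is holomorphic and locally bounded, uniformly in $\mu$. As $\varrho_\Lt$ is finite, $H_\Lt'$ is holomorphic. The cut plane is simply connected and $H_\Lt$ is finite for $\chi>2$, so $H_\Lt$ extends as well.
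\end{proof}

\end{document}
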